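\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\te}{\otimes}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}

\begin{document}

\title[The ample cone via slope stability]{The ample cone of moduli spaces of sheaves on the plane via slope stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
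Let $M(\xi)$ be a moduli space of Gieseker semistable sheaves on $\PP^2$. Coskun and Huizenga used Bridgeland stability to find its ample cone in two cases: rank at most $6$, and coprime rank and degree with large discriminant. We give a short proof of both theorems using Harder-Narasimhan filtrations of ordinary sheaves. In the coprime case, the proof applies as soon as the discriminant is at least $4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M(\xi)$ be the moduli space of Gieseker semistable sheaves on the complex projective plane with Chern character $\xi$ of rank $r>0$. In this paper, we give a direct proof of the two theorems of Coskun and Huizenga \cite[Theorems 1.1 and 1.2]{CH} describing the ample cone $\Amp(M(\xi))$.

We write $\xi=(r,\mu,\Delta)$, where $\mu=c_1/r$ is the \emph{slope} and $\Delta=\frac12\mu^2-\ch_2/r$ is the \emph{discriminant}. Throughout, $\xi$ is integral and has \emph{positive height}, meaning that $\Delta>\delta(\mu)$ for the Dr\'ezet-Le Potier function $\delta$. Then $\Pic M(\xi)$ is the rank two lattice $\xi^\perp\subset K(\PP^2)$, where orthogonality refers to the nondegenerate pairing $(\eta,\zeta)=\chi(\eta\te\zeta)$. Thus the ample cone has two edges. Let $u_1\in\xi^\perp$ be the class with rank $0$ and $c_1(u_1)=-r$.

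The answer involves a second character $\xi'=(r',\mu',\Delta')$, defined as follows.
\begin{itemize}
\item $\mu'$ is the largest rational number below $\mu$ with denominator at most $r$.
\item $\Delta'$ is the least discriminant of a stable bundle of slope $\mu'$ and rank at most $r$.
\item $r'$ is the least rank of a stable sheaf with slope $\mu'$ and discriminant $\Delta'$.
\end{itemize}

\begin{theorem}\label{thm-large}
Let $g=\gcd(r,c_1(\xi))$, and suppose $\Delta\geq 2g+2$. Then the edges of $\Amp(M(\xi))$ are spanned by $u_1$ and by a class of negative rank in $\xi^\perp\cap(\xi')^\perp$.
\end{theorem}

The statement in \cite{CH} is the case where $g=1$ and $\Delta$ is large in terms of $r$ and $\mu$. In small rank, no bound on the discriminant is needed.

\begin{theorem}\label{thm-small}
Suppose $r\leq 6$. One edge of $\Amp(M(\xi))$ is spanned by $u_1$, and the other by a class $u\in\xi^\perp$ of negative rank.
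\begin{enumerate}
\item If $\xi$ is not a twist of $(6,\frac13,\frac{13}{18})$, then $u\in(\xi')^\perp$.
\item If $\xi=(6,\frac13,\frac{13}{18})$, then $u\in(\ch\OO_{\PP^2})^\perp$.
\end{enumerate}
\end{theorem}

Our main tool is a criterion for nefness. Let $s<\mu$ be a rational number. We call a class $u\in\xi^\perp\te\Q$ \emph{$s$-positive} if $\rk u\leq 0$ and $(u,G)\geq 0$ for every $\mu$-semistable sheaf $G$ such that either
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} $s<\mu(G)<\mu$ and $\rk G\leq r$, or
\item\label{N2} $s-r(\mu-s)<\mu(G)\leq s$.
\end{enumerate}

\begin{theorem}\label{thm-nef}
An $s$-positive class is nef on $M(\xi)$.
\end{theorem}

To prove this, we twist a family of sheaves over a curve, push it forward to $\PP^2$, and filter the result. For Theorem \ref{thm-large}, we take $s$ slightly below $\mu'$, and $s$-positivity follows from the Bogomolov inequality. For Theorem \ref{thm-small}, we take $s=\mu'$, and it follows from the signs of two Euler characteristics. The dual curves are pencils of elementary modifications and pencils of extensions, as in \cite{CH}. We compute their classes, which are nonzero, so we never need to prove that the sheaves in a pencil are nonisomorphic.

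Special cases of the theorems are due to Str\o mme \cite{St}, Li, Qin and Zhang \cite{LQZ}, and Yoshioka \cite{Y}. The proof in \cite{CH} finds the largest Bridgeland wall for $\xi$ and applies the Positivity Lemma of Bayer and Macr\`i \cite{BM}. Coskun and Huizenga \cite{CH2} later computed this wall on any surface when the discriminant is large, with no coprimality assumption. Li and Zhao \cite{LZ} gave a criterion for all the walls on $\PP^2$, and deduced the nef cone for primitive characters with $\Delta\geq 10$. The present proof does not need the construction of stability conditions, their wall and chamber structure, the large volume limit, or the Positivity Lemma. It also avoids the tables, the Shatz stratum estimates and the explicit calculations of $\Hom$ and $\Ext$ groups used for small rank in \cite{CH}. The results we quote are classical and are listed in \S\ref{sec-prelim}.

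Several ideas come from this earlier work. Pushing forward a highly twisted family is the starting point of \cite[Lemma 3.3]{BM}. There it relies on the theory of Abramovich and Polishchuk \cite{AP}, and Lemma \ref{lem-vanish} is a direct proof of the one consequence of that theory that we need. The estimate in Lemma \ref{lem-kernel} is a variant of the bound on higher rank walls in \cite[Proposition 8.3]{CH} (see also \cite{ABCH}). Smaller debts to \cite{CH} are noted where they occur.

\subsection*{Organization of the paper}
In \S\ref{sec-prelim}, we fix notation and recall the background. In \S\ref{sec-nef}, we prove Theorem \ref{thm-nef}. In \S\ref{sec-curves}, we construct the two pencils. In \S\ref{sec-ample}, we check the numerical hypotheses and deduce Theorems \ref{thm-large} and \ref{thm-small}.

\section{Preliminaries}\label{sec-prelim}

In this section, we collect the standard facts that we use. We refer to \cite{HL} and \cite{LP} for details.

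\subsection{Stable sheaves on $\PP^2$}
Semistable and $\mu$-semistable sheaves are torsion-free, and unqualified stability is Gieseker stability. A $\mu$-semistable sheaf is semistable if and only if no subsheaf of the same slope has smaller discriminant. The \emph{factors} of a torsion-free sheaf are the $\mu$-semistable graded pieces of its Harder-Narasimhan filtration for the slope.

For $s\in\Q$, consider the additive function $d_s=c_1-s\rk$. Suppose that $G$ is a quotient either of a torsion sheaf or of a torsion-free sheaf whose factors have slope greater than $s$. Then
\begin{equation}\label{eq-quot}
d_s(G)\geq 0,\quad\text{with equality only if $G$ has finite length.}
\end{equation}

The Bogomolov inequality says that $\Delta(G)\geq 0$ if $G$ is $\mu$-semistable. With $P(m)=\frac12(m+1)(m+2)$, Riemann-Roch gives
$$\chi(F,G)=\rk(F)\rk(G)\bigl(P(\mu(G)-\mu(F))-\Delta(F)-\Delta(G)\bigr).$$
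An \emph{exceptional bundle} is a rigid stable bundle. If its slope is $\alpha$, then its rank $r_\alpha$ is the denominator of $\alpha$ and its discriminant is $\Delta_\alpha=\frac12(1-r_\alpha^{-2})$. There are exceptional bundles of slopes $0,\frac25,\frac12,\frac35$ and $1$. The function $\delta$ on $\Q$ satisfies $\delta\leq1$, and near the slope $\alpha$ of an exceptional bundle it is given by
\begin{equation}\label{eq-delta}
\delta(m)=P(-|m-\alpha|)-\Delta_\alpha\qquad\text{for } |m-\alpha|<\tfrac12\bigl(3-\sqrt{5+8\Delta_\alpha}\bigr).
\end{equation}

\begin{theorem}[{\cite{DLP}, in particular Corollary 4.12}]\label{thm-DLP}
An integral character $\eta$ of positive rank with $\Delta(\eta)\geq\delta(\mu(\eta))$ is the character of a $\mu$-stable sheaf.
\end{theorem}

\subsection{The character $\xi'$}\label{ssec-xi}
Let $b$ and $b'$ be the denominators of $\mu$ and $\mu'$, so that $r=gb$. Since $\mu'$ and $\mu$ are adjacent in the Farey sequence of order $r$,
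\begin{equation}\label{eq-Farey}
\epsilon:=\mu-\mu'=\frac1{bb'}\leq\frac1r\qquad\text{and}\qquad b+b'>r.
\end{equation}
Every $\mu$-semistable sheaf $G$ of slope $\mu'$ and rank at most $r$ has $\Delta(G)\geq\Delta'$. Indeed, $G$ is filtered by $\mu$-stable sheaves of slope $\mu'$, its discriminant is a weighted average of theirs, and their double duals are stable bundles of no larger discriminant. If $\mu'$ is an integer, then $\xi'=\ch\OO_{\PP^2}(\mu')$.

We put $\xi''=\xi-\xi'$ and $r''=r-r'$. If $r''>0$, then the slope $\mu''$ of $\xi''$ is greater than $\mu$. If $r''=0$, then $c_1(\xi'')=r\epsilon$ must equal $1$, so $\xi''$ is the character of a line bundle on a line.

\subsection{Divisors and curves on $M(\xi)$}
By a \emph{family} we mean a flat family $\cE$ of semistable sheaves of character $\xi$ over a smooth connected projective curve $C$. Let $\pi$ and $q$ be the projections of $C\times\PP^2$ to $C$ and $\PP^2$, and let $\phi:C\to M(\xi)$ be the moduli map. Every irreducible curve in $M(\xi)$ is the image of such a map. To see this, lift its generic point to a semistable sheaf over a finite extension of its function field, and extend the sheaf by Langton's semistable reduction theorem \cite[Theorem 2.B.1]{HL}.

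The isomorphism $\lambda:\xi^\perp\to\Pic M(\xi)$ satisfies $\phi^*\lambda(u)=\det R\pi_*(\cE\te q^*u)$; see \cite{Dr}, \cite{LP} and \cite[\S8.1]{HL}. Define the \emph{class} of the family by
$$\gamma(\cE)=\ch(q_*\cE)-\ch(R^1q_*\cE)\pmod{\xi}.$$
For $u\in\xi^\perp$, the class $R\pi_*(\cE\te q^*u)$ has rank $0$, so its degree equals its Euler characteristic. By the projection formula,
\begin{equation}\label{eq-degree}
\deg\phi^*\lambda(u)=\chi(\cE\te q^*u)=(u,\gamma(\cE)).
\end{equation}

For a point $p\in\PP^2$, we have $(u,\OO_p)=\rk u$. Hence, if $u\in\xi^\perp\te\Q$ and $G$ has slope $\mu$, then
\begin{equation}\label{eq-sameSlope}
(u,G)=-\rk(u)\rk(G)(\Delta(G)-\Delta).
\end{equation}
Finally, $(u_1,\eta)=-r\,d_\mu(\eta)$ for all $\eta$. In particular, $u_1$ is $s$-positive for every $s<\mu$.

\section{Nef divisors}\label{sec-nef}

In this section, we prove Theorem \ref{thm-nef}. Fix a rational number $s<\mu$, a family $\cE$ over $C$, and a point $o\in C$. Put $E=\cE_o$ and
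$$A_n=q_*\cE(no),\qquad\text{where }\cE(no)=\cE\te\pi^*\OO_C(no).$$
Pushing forward the sequence $0\to\cE((n-1)o)\to\cE(no)\to E\to0$ gives
$$A_{n-1}\subset A_n\qquad\text{and}\qquad A_n/A_{n-1}\subset E.$$
For $n\gg0$, Serre vanishing gives $R^1q_*\cE(no)=0$ and $A_n/A_{n-1}=E$. The sheaf $\cE$ is torsion-free, so it embeds in a direct sum of line bundles. Hence every $A_n$ is torsion-free, and $A_n=0$ for $n\ll0$.

Let $T_n\subset A_n$ be the step of the Harder-Narasimhan filtration made up of the factors of slope greater than $s$. The factors of $B_n=A_n/T_n$ have slope at most $s$, so $T_{n-1}\subset T_n$. Let $N_n$ and $D_n$ be the kernel and cokernel of the induced map $B_{n-1}\to B_n$, and let $I_n\subset E$ be the image of $T_n$. The snake lemma gives an exact sequence
\begin{equation}\label{eq-snake}
0\to N_n\to T_n/T_{n-1}\to I_n\to0.
\end{equation}

\begin{lemma}\label{lem-kernel}
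Every factor of $N_n$ satisfies \ref{N2}.
\end{lemma}

\begin{proof}
The factors have slope at most $s$ because $N_n\subset B_{n-1}$. Let $G$ be the factor of smallest slope, which is a quotient of $N_n$. By \eqref{eq-snake}, some extension of $I_n$ by $G$ is a quotient of $T_n$. Using \eqref{eq-quot} and $I_n\subset E$, we find
$$0<d_s(G)+d_s(I_n)\leq(\mu(G)-s)+r(\mu-s),$$
which is the required lower bound.
\end{proof}

\begin{lemma}\label{lem-vanish}
We have $T_n=A_n$ for $n\gg0$.
\end{lemma}

\begin{proof}
For $n\gg0$, the sheaf $D_n$ is a quotient of $E$, so
$$d_s(B_n)-d_s(B_{n-1})=d_s(D_n)-d_s(N_n)\geq d_s(D_n)\geq0.$$
The numbers $d_s(B_n)$ are nonpositive and have bounded denominators, so they are eventually constant. From then on $D_n$ has finite length by \eqref{eq-quot}, and $\rk B_n=\rk B_{n-1}-\rk N_n$. Thus the torsion-free sheaf $N_n$ is eventually zero. Choose $m$ so that for all $n>m$ we have $A_n/A_{n-1}=E$, $N_n=0$, and $D_n$ of finite length. The double duals $B_n^{**}$ for $n\geq m$ are then identified with a single sheaf $V$, whose factors have slope at most $s$. By semistability, $\Hom(\cE_t,V)=0$ for every $t\in C$.

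The maps $A_n\to B_n\subset V$ combine to a map from $A=\bigcup_nA_n$ to $V$, so it suffices to prove that $H=\Hom_{\PP^2}(A,V)$ is zero. Since $\Hom(E,V)=0$, restriction embeds $H$ in $\Hom(A_m,V)$. Hence $H$ is finite dimensional. On the other hand, $A$ is the direct image of the restriction of $\cE$ to $U\times\PP^2$, where $U$ is the affine curve $C\setminus\{o\}$. So the commutative ring $\OO(U)$ acts on $A$ and on $H$. If $H\neq0$, then this action has a common eigenvector, which is killed by the maximal ideal $\mathfrak m_t$ of some point $t\in U$. This is a nonzero map from $A/\mathfrak m_tA=\cE_t$ to $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nef}]
Let $u$ be $s$-positive, and take $m\gg0$. The families $\cE$ and $\cE(mo)$ have the same moduli map $\phi$. By \eqref{eq-degree}, Lemma \ref{lem-vanish} and \eqref{eq-snake},
$$\deg\phi^*\lambda(u)=(u,A_m)=(u,T_m)=\sum_{n\leq m}\bigl((u,N_n)+(u,I_n)\bigr).$$
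The factors of $N_n$ satisfy \ref{N2}. Since $I_n$ is a quotient of $T_n$ and a subsheaf of $E$, each of its factors either satisfies \ref{N1} or is a subsheaf of $E$ of slope $\mu$. In the latter case it pairs nonnegatively with $u$ by \eqref{eq-sameSlope} and the semistability of $E$. Therefore every term of the sum is nonnegative.
\end{proof}

\section{Curves of modifications and extensions}\label{sec-curves}

In this section, we construct families of class $-\ch\OO_p$ and of class $\xi'$.

\subsection{Elementary modifications}
The first pencil has degree $0$ against $u_1$ (compare \cite[\S2]{CH}).

\begin{lemma}\label{lem-mod}
Let $G$ be a sheaf of character $\xi+\ch\OO_p$. Suppose $W\subset\Hom(G,\OO_p)$ is a two-dimensional subspace whose nonzero elements have semistable kernels. Then there is a family of class $-\ch\OO_p$. Such $p$ and $W$ exist if $G$ is $\mu$-stable and is not a line bundle.
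\end{lemma}

\begin{proof}
Let $\PP^1$ parameterize the lines in $W$. The kernel of the tautological surjection $q^*G\to q^*\OO_p\te\pi^*\OO_{\PP^1}(1)$ is a family of class $\ch G-2\ch\OO_p=\xi-\ch\OO_p$. If $G$ is $\mu$-stable and not a line bundle, then some fiber of $G$ has dimension at least $2$, and all the kernels are $\mu$-stable.
\end{proof}

\subsection{Extensions}
The second pencil will be dual to the other edge.

\begin{proposition}\label{prop-ext}
Assume the following.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} A class $u$ of negative rank, orthogonal to $\xi$ and $\xi'$, is $s$-positive for some $s\leq\mu'$.
\item\label{C2} If $r''>0$, then $\xi''$ is the character of a $\mu$-semistable sheaf.
\item\label{C3} $\chi(\xi'',\xi')\leq-2$.
\end{enumerate}
Then there is a family of class $\xi'$.
\end{proposition}

\begin{proof}
Let $F$ be stable of character $\xi'$. Let $Q$ be a $\mu$-semistable sheaf, or a line bundle on a line, of character $\xi''$. By \ref{C3}, $\Ext^1(Q,F)$ has a two-dimensional subspace. This gives an extension
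\begin{equation}\label{eq-pencil}
0\to q^*F\te\pi^*\OO_{\PP^1}(1)\to\cE\to q^*Q\to0
\end{equation}
on $\PP^1\times\PP^2$ of class $2\xi'+\xi''=\xi+\xi'$. Each fiber $E$ is a nonsplit extension of $Q$ by $F$, and we must show that $E$ is semistable.

\emph{Step 1: $E$ is $\mu$-semistable.} We follow \cite[Proposition 4.4]{CH}. The torsion subsheaf of $E$ embeds in $Q$, so it is zero or has positive $c_1$. Thus if the claim fails, $E$ has a stable quotient $G$ of slope less than $\mu$, and then $\mu(G)\leq\mu'$. Since $\Hom(Q,G)=0$, the map $F\to G$ is nonzero. Stability gives $\mu(G)=\mu'$ and $\Delta(G)\leq\Delta'$, so $\Delta(G)=\Delta'$ by \S\ref{ssec-xi}. Hence $F\to G$ is an isomorphism and the extension splits, a contradiction. If $g=1$, we are done.

\emph{Step 2: $E$ is semistable when $g\geq2$.} By \eqref{eq-Farey}, $b'>r-b\geq r/2$. Therefore $r'=b'$, $r''<b$, and $d_\mu(Q)=-d_\mu(F)=1/b$. Let $E'\subset E$ have slope $\mu$, and put $F'=E'\cap F$ and $Q'=E'/F'\subset Q$. Since $\rk E'\geq b>r''$, the sheaf $F'$ is nonzero. Thus $d_\mu(F')$ is a negative multiple of $1/b$, and
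$$d_\mu(Q/Q')=\tfrac1b+d_\mu(F')\leq0.$$
By \eqref{eq-quot}, $Q/Q'$ has finite length and $d_\mu(F')=-1/b$.

The first conclusion gives $(u,Q')\geq(u,Q)=0$. The factors of $F'\subset F$ all have slope less than $\mu$, so by the second conclusion each factor $G$ has
$$0<\mu-\mu(G)\leq\tfrac1b=b'\epsilon\leq r(\mu-s).$$
Hence $G$ satisfies \ref{N1} or \ref{N2}, and $(u,F')\geq0$. We conclude that $(u,E')\geq0$, which by \eqref{eq-sameSlope} says $\Delta(E')\geq\Delta$.
\end{proof}

\section{The ample cone}\label{sec-ample}

In this section, we prove Theorems \ref{thm-large} and \ref{thm-small} by means of the following lemma.

\begin{lemma}\label{lem-cone}
Let $u$ be an $s$-positive class of negative rank. Let $\eta\in u^\perp$ have positive rank and slope less than $\mu$. If there are families of class $-\ch\OO_p$ and of class $\eta$, then $u_1$ and $u$ span the edges of $\Amp(M(\xi))$.
\end{lemma}

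\begin{proof}
The classes $u_1$ and $u$ form a basis of $\xi^\perp\te\R$, and they are nef by Theorem \ref{thm-nef}. The degrees of $\alpha u_1+\beta u$ on the two families are $-\beta\rk u$ and $-\alpha r\,d_\mu(\eta)$. So this class is nef if and only if $\alpha,\beta\geq0$. By Kleiman's theorem, the ample cone is the interior of the nef cone.
\end{proof}

\subsection{The large discriminant case}

\begin{proof}[Proof of Theorem \ref{thm-large}]
The character $\xi+\ch\OO_p$ has discriminant at least $3$, so Theorem \ref{thm-DLP} and Lemma \ref{lem-mod} give a family of class $-\ch\OO_p$. It remains to verify \ref{C1}--\ref{C3}.

First, $\Delta'\leq\frac32$. This is clear if $b'=1$. Otherwise, the discriminants of integral characters of rank $b'$ and slope $\mu'$ form a coset of $\frac1{b'}\ZZ$. One of them lies in $[1,\frac32]$, and Theorem \ref{thm-DLP} applies to it.

For a character $\eta$ of positive rank, write $x=\mu-\mu(\eta)$. Define $u$ by
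\begin{equation}\label{eq-u}
(u,\eta)=\rk(\eta)\Bigl(\Delta(\eta)-\Delta+\nu x-\frac{x^2}2\Bigr),\qquad\text{where }\nu=\frac\epsilon2+\frac{\Delta-\Delta'}\epsilon>0.
\end{equation}
The right side is linear in $\eta$, and the coefficient of $\ch_2(\eta)$ is $-1$. So $u$ is well defined and has rank $-1$. It is orthogonal to $\xi$ and $\xi'$.

Put $a=(1+\frac1g)\epsilon$ and $s=\mu-a=\mu'-\frac1{rb'}$. The only fraction in $(s,\mu)$ with denominator at most $r$ is $\mu'$. Hence a $\mu$-semistable sheaf $G$ satisfying \ref{N1} has $(u,G)=\rk(G)(\Delta(G)-\Delta')\geq0$.

If $G$ satisfies \ref{N2}, then $a\leq x<(r+1)a$. By the Bogomolov inequality, it is enough to show that $\psi(x):=\frac x2+\frac\Delta x$ is at most $\nu$. Since $a\leq2/r$, we have $ax\leq 4(r+1)/r^2\leq8\leq2\Delta$. Therefore
$$\psi(x)-\psi(a)=\frac{(x-a)(ax-2\Delta)}{2ax}\leq0.$$
Moreover,
$$\epsilon(\nu-\psi(a))=\frac\Delta{g+1}-\Delta'-\frac{\epsilon^2}{2g}\geq2-\frac32-\frac12=0.$$
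This proves \ref{C1}.

If $r''>0$, apply \eqref{eq-u} to $\xi''$. Here $(u,\xi'')=0$ and $x<0$, so $\Delta(\xi'')>\Delta$. Thus \ref{C2} follows from Theorem \ref{thm-DLP}. Finally, since $P(-\epsilon)\leq1<\Delta$ and $r\geq r'$,
$$\chi(\xi'',\xi')=rr'(P(-\epsilon)-\Delta-\Delta')-r'^2(1-2\Delta')\leq r'^2(\Delta'-\Delta)<-2.$$
This is \ref{C3}.
\end{proof}

\subsection{The small rank case}
From now on $r\leq6$. After twisting, we may assume $0<\mu\leq1$, so that $0\leq\mu'<1$. We call $(6,\frac13,\frac{13}{18})$ the \emph{sporadic} character. For $\eta$ of positive rank, set
$$y(\eta)=\frac{\chi(\eta(-1))}{\rk\eta}=P(\mu(\eta)-1)-\Delta(\eta),\qquad\text{and put}\qquad f(m)=\min\{0,2m-1\}.$$
A character $\eta$ is integral exactly when $\rk\eta$, $c_1(\eta)$ and $\chi(\eta(-1))$ are integers. The two Euler characteristics in the proof of the next lemma also appear in \cite[\S8.4]{CH}.

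\begin{lemma}\label{lem-y}
\leavevmode
\begin{enumerate}
\item Let $G$ be $\mu$-semistable. If $-2<\mu(G)<1$, then $y(G)\leq0$. If $0<\mu(G)<1$, then $y(G)\leq f(\mu(G))$.
\item Let $m\in(0,1]$ have denominator $n\leq6$. There is a $\mu$-stable sheaf $S_m$ of rank $n$ and slope $m$ with $y(S_m)=f(m)$. At slope $m$, discriminant $\delta(m)$ corresponds to $y=f(m)-1/n^2$ if $m\in\{\frac25,\frac12,\frac35\}$, and to $y=f(m)$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Serre duality, a $\mu$-semistable sheaf with slope in $(-3,0)$ has $h^0=h^2=0$, and so has $\chi\leq0$. Apply this to $G(-1)$ and $G(-3)$, and use
\begin{equation}\label{eq-chi3}
\chi(G(-3))=\rk(G)\bigl(y(G)-2\mu(G)+1\bigr).
\end{equation}

(2) By \eqref{eq-delta}, $\delta(m)=P(-m)$ for $m\leq\frac13$ and $\delta(m)=P(m-1)$ for $m\geq\frac23$. In both cases $\delta(m)=P(m-1)-f(m)$, and Theorem \ref{thm-DLP} provides $S_m$. For $m=\frac25,\frac12,\frac35$, let $S_m$ be the exceptional bundle. Its discriminant $\Delta_m$ is $\frac{12}{25},\frac38,\frac{12}{25}$ respectively. This equals $P(m-1)-f(m)$, and $\delta(m)=\Delta_m+1/n^2$.
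\end{proof}

Thus $y(\xi')=f(\mu')$ if $\mu'>0$, while $y(\xi')=0$ if $\mu'=0$. Since $\xi$ has positive height,
$$y(\xi)=f(\mu)-\frac kr$$
for an integer $k\geq1$, and $k>r/4$ if $\mu=\frac12$. The sporadic character has $k=1$ and $y=-\frac12$.

Let $L$ be the affine function with $L(\mu)=y(\xi)$ and $L(\mu')=y(\xi')$. For the sporadic character, take $L(m)=-\frac32m$ instead. Define a class $u$ of rank $-1$ by
$$(u,\eta)=\rk(\eta)\bigl(L(\mu(\eta))-y(\eta)\bigr).$$
It is orthogonal to $\xi$ and $\xi'$, or to $\xi$ and $\ch\OO_{\PP^2}$ in the sporadic case.

\begin{lemma}\label{lem-smallNef}
The function $L$ is strictly decreasing, and $u$ is $\mu'$-positive.
\end{lemma}

\begin{proof}
We claim that $L(0)\geq0$. This is clear in the sporadic case, so suppose $\xi$ is not sporadic. If $\mu'=0$ or $\mu'\geq\frac12$, the claim follows from $L(\mu')=0>L(\mu)$. Otherwise $2\leq c_1(\xi)\leq r/2$ and $L(0)=\frac{k\mu'}{r\epsilon}-1$. The possibilities for $(r,\mu,\mu')$ are
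$$(4,\tfrac12,\tfrac13),\qquad(5,\tfrac25,\tfrac13),\qquad(6,\tfrac13,\tfrac14),\qquad(6,\tfrac12,\tfrac25),$$
and $L(0)+1$ equals $\frac k2$, $k$, $\frac k2$, $\frac{2k}3$ respectively. We have $k\geq2$ in all but the second case, so the claim holds.

Since $L(0)\geq0>L(\mu)$, the function $L$ is strictly decreasing. Also $L(\mu')\geq f(\mu')$ in every case, including the sporadic one. For $s=\mu'$, no sheaf satisfies \ref{N1}, and \ref{N2} implies $-1<\mu(G)\leq\mu'$. Now apply Lemma \ref{lem-y}(1). If $\mu(G)\leq0$, then $y(G)\leq0\leq L(\mu(G))$. If $\mu(G)>0$, then $y(G)\leq f(\mu')\leq L(\mu')\leq L(\mu(G))$.
\end{proof}

\begin{lemma}\label{lem-smallMod}
There is a family of class $-\ch\OO_p$.
\end{lemma}

\begin{proof}
The character $\xi+\ch\OO_p$ has $y=f(\mu)-(k-1)/r\leq0$, so it is not the character of a line bundle. If $g=1$, it is the character of a subsheaf of finite colength in $S_\mu$. If $g>1$, then by Lemma \ref{lem-y}(2) it satisfies the hypothesis of Theorem \ref{thm-DLP}, unless $(r,\mu,k)=(6,\frac12,2)$. Apart from this case, Lemma \ref{lem-mod} applies with a $\mu$-stable sheaf $G$.

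In the remaining case, $\xi=(6,\frac12,\frac{17}{24})$. As in \cite[\S2.2]{CH}, take $G=G_1\oplus G_2$, where $G_1=S_{1/2}$ and $G_2$ is $\mu$-stable of character $(4,\frac12,\frac58)$. Choose a plane $W\subset\Hom(G,\OO_p)$ whose nonzero elements are nonzero on both summands. Consider a subsheaf of $G$ of slope $\frac12$ and rank less than $6$. If it maps nontrivially to $G_2$, then it is $\mu$-stable of rank $4$, so it maps to zero in $G_1$. Thus it lies in one of the summands, with finite colength. If it is killed by a nonzero element of $W$, then the colength is positive and its discriminant is at least $\frac78>\frac{17}{24}$. So the kernels are semistable, and Lemma \ref{lem-mod} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-small}(1)]
By Lemmas \ref{lem-cone}, \ref{lem-smallNef} and \ref{lem-smallMod}, we only need to check \ref{C2} and \ref{C3}.

If $r''=0$, then $\xi''=\ch\OO_\Lambda(j)$ for a line $\Lambda$, where $j=\chi(\xi''(-1))=r(L(\mu)-L(\mu'))<0$. Therefore $\chi(\xi'',\xi')=r(j-2)-c_1(\xi')\leq-3$.

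Suppose $r''>0$. The integer $c_1(\xi'')=r''\mu+r'\epsilon$ is less than $r''+1$, so $\mu<\mu''\leq1$. Since $(u,\xi'')=0$,
$$y(\xi'')=L(\mu'')<L(\mu)<f(\mu)\leq f(\mu'').$$
Hence both $\xi''$ and $\xi''+\ch\OO_p$ are characters of subsheaves of finite colength in a direct sum of copies of $S_{\mu''}$. These are $\mu$-semistable, which proves \ref{C2}. As $0<\mu''-\mu'<3$, semistability and Serre duality give $\chi(\xi''+\ch\OO_p,\xi')\leq0$. In other words, $\chi(\xi'',\xi')\leq-r'$. This proves \ref{C3} unless $r'=1$. In that case $\xi'=\ch\OO_{\PP^2}$, and \eqref{eq-chi3} gives
$$\chi(\xi'',\xi')=\chi(\xi(-3))-1\leq-k-1\leq-2,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-small}(2)]
By the same three lemmas, we only need a family of class $\ch\OO_{\PP^2}$. The sheaf $S=S_{1/3}$ has character $(3,\frac13,\frac59)$, and $\xi-\ch S=(3,\frac13,\frac89)$. The previous proof applies to the latter character. It gives a pencil \eqref{eq-pencil} of semistable sheaves
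$$0\to\pi^*\OO_{\PP^1}(1)\to\cG\to q^*Q\to0,\qquad\ch Q=(2,\tfrac12,\tfrac{11}8).$$
Since $\chi(S,Q)=-4$, there is a nonzero class $e\in\Ext^1(S,Q)$. Its pullback lifts to $\Ext^1(q^*S,\cG)$, because
$$\Ext^2(q^*S,\pi^*\OO_{\PP^1}(1))=\Ext^2(S,\OO_{\PP^2})^{\oplus2}=0.$$
The lift defines an extension $0\to\cG\to\cE\to q^*S\to0$ of class $\xi+\ch\OO_{\PP^2}$. Each fiber $\cE_t$ is $\mu$-semistable. It is a nonsplit extension of $S$ by $\cG_t$, since its extension class maps to $e$.

Suppose $E'\subset\cE_t$ has slope $\frac13$ and discriminant less than $\frac{13}{18}$. Then $E'$ is $\mu$-stable of rank $3$, and $\Delta(E')\leq\frac59$ by integrality. It cannot lie in $\cG_t$, so it maps nontrivially to $S$. This map is injective by $\mu$-stability, and it is surjective because $\Delta(E')\leq\Delta(S)$. Then the extension splits, a contradiction. Thus every $\cE_t$ is semistable.
\end{proof}

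\end{document}
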